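# A short proof that topology and symmetry do not determine a free boundary minimal surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Schulz and Wiygul proved that, for large $g$, the unit ball contains two non-isometric free boundary minimal surfaces with genus $g$, three boundary components and the same antiprismatic symmetry group. Their proof rests on two gluing constructions. We obtain both surfaces at once, from a saddle point and a local maximum of a function of two real variables.

## 1. Introduction

A *properly embedded free boundary minimal surface* in the closed unit ball $\mathbb B^3$ is a compact embedded minimal surface that meets the unit sphere exactly along its boundary, and does so orthogonally. Its *symmetry group* is its stabilizer in $O(3)$.

**Theorem 1** (Carlotto–Schulz–Wiygul [2, Theorem 1.1]). *For every sufficiently large integer $g$ there are two non-isometric, properly embedded free boundary minimal surfaces in $\mathbb B^3$ with genus $g$, three boundary components, and symmetry group equal to the antiprismatic group of order $4(g+1)$.*

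**Previous work.** To my knowledge, the proof in [2] is the only one available. Its first surface is that of Kapouleas and Li [7], who desingularized the union of the equatorial disc and the critical catenoid. Ketover [11] gave a min-max construction with the same limit, completed in [2, Appendix D]. The second surface is built in [2] by gluing a Karcher–Scherk tower to a disc and two catenoidal annuli. Later constructions [3, 9] give many surfaces of the same topological type, but not Theorem 1.

**What is new.** We give a short proof of Theorem 1 that constructs both surfaces. It has three steps.

1. The surfaces are tiled by pentagons, whose conformal type has two parameters $(a,b)$. For each $(a,b)$ we minimize the Dirichlet energy among equivariant maps. The minimizer is essentially unique, so the least energy $E_m(a,b)$ is $C^1$. Here $m=g+1$ (§2).
2. Every critical point of $E_m$ gives an embedded surface with the required topology and symmetry group, and with area $\pi E_m$ (§3).
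3. As $m\to\infty$, $E_m$ converges to an elementary function. From it we read off two critical points with different values (§§4–5).

No gluing, Karcher–Scherk tower, Jacobi operator, weighted space or min-max theory is used, and no result of [2, 7, 11]. Section 6 is not needed for Theorem 1. It identifies the limits as $g\to\infty$ and so also recovers [2, Theorem 5.1].

Apart from textbook analysis and topology, the proof of Theorem 1 uses only the following regularity theorem.

**Theorem R** (Scheven [14]; see [12, Theorem 2]). *Let $\Sigma$ be a smooth compact Riemannian surface with boundary, and let $u\in H^1(\Sigma;\mathbb B^3)$ satisfy $|u|=1$ on $\partial\Sigma$. Suppose $\int_\Sigma\nabla u\cdot\nabla\varphi=0$ for every bounded $\varphi\in H^1(\Sigma;\mathbb R^3)$ with $\varphi\cdot u=0$ on $\partial\Sigma$. Then $u$ is smooth up to the boundary.*

**Borrowed ideas.** Varying first the map and then the conformal structure is the method of Douglas and Courant [4]; see [10, 13] for recent uses of this two-variable energy in the ball. The link with first Steklov eigenfunctions, and the use of nodal sets to prove embeddedness, follow Fraser–Schoen [5] and its equivariant development in [9]. Our injectivity proof combines Radó's lemma with the idea of Krust's theorem on conjugate graphs [8]. Lemma 3 is Danskin's envelope argument, and §4 is an instance of the familiar collapse of a thin domain to a graph.

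## 2. The least energy

### The group

Let $m=g+1\ge3$ and $\alpha=\pi/(2m)$. Write points of $\mathbb R^3=\mathbb C\times\mathbb R$ as $(w,z)$, and let $e_1=(1,0)$. The antiprismatic group $G$ of order $4m$ is generated by
$$\sigma(w,z)=(\bar w,-z),\qquad \tau_\pm(w,z)=(e^{\pm2i\alpha}\bar w,z).$$
These are the half-turn about $\mathbb Re_1$ and the reflections in the planes $\Pi_\pm=e^{\pm i\alpha}\mathbb R\times\mathbb R$. Note that $\tau_-=\sigma\tau_+\sigma$. Put
$$W=\{re^{i\theta}:r\ge0,\ |\theta|\le\alpha\},\qquad K=W\times[0,\infty).$$
The elements of $G$ that preserve $z$ form the subgroup $\langle\tau_+,\tau_-\rangle$ of index two. It acts on $\mathbb C$ as the dihedral group with chamber $W$.

Let $\kappa$ be the continuous $\pi$-periodic function that equals $\theta$ on $[-\alpha,\alpha]$ and is affine on $[\alpha,\pi-\alpha]$. Define the *fold* $F:\mathbb R^3\to K$ by
$$F(re^{i\theta},z)=(re^{i\kappa(\theta)},|z|).$$
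Since $|\kappa'|\le1$, the fold is 1-Lipschitz. It preserves norms, and it maps each of $\mathbb Re_1,\Pi_+,\Pi_-$ into itself.

### The surface

For $a,b>0$ set
$$h=1+ma/\pi,\qquad s=1-e^{-mb}.$$
Let $P=[0,1]\times[0,h]$, with coordinate $\zeta=\xi+i\eta$. We regard $P$ as a pentagon whose fifth vertex is the point $s$ on the bottom edge.

```
           S1
     +-----------+
     |           |
  M+ |     P     | M-
     |           |
     O------s----+
        L     S0
```

Its sides are $L=[0,s]$, $S_0=[s,1]$, $M_-=\{\xi=1\}$, $S_1=\{\eta=h\}$ and $M_+=\{\xi=0\}$. Write $O=0$ and $S=S_0\cup S_1$.

Take copies $\gamma P$ for $\gamma\in G$. Glue $\gamma P$ to $\gamma\sigma P$ along $L$, and to $\gamma\tau_\pm P$ along $M_\pm$. The result is a compact connected surface $\Sigma$ on which $G$ acts. It is orientable, because all three generators reverse the orientation of $\mathbb C$.

Reflection makes $\Sigma$ a bordered Riemann surface, with chart $(\zeta-s)^{1/2}$ at $s$. All $4m$ copies meet at $O$. There we use the chart $\omega=\zeta^{1/m}$, on which $G$ acts as it does on $w$. Fix a smooth $G$-invariant conformal metric on $\Sigma$.

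The copies of $S_0$ form one boundary circle, since $\langle\sigma,\tau_-\rangle=G$. The copies of $S_1$ form two, since $\langle\tau_+,\tau_-\rangle$ has index two. Counting vertices, edges and faces gives
$$\chi(\Sigma)=(8m+1)-14m+4m=1-2m.$$
Hence **$\Sigma$ has genus $m-1=g$ and three boundary components.**

### The minimizer

Let $V$ be the space of $G$-equivariant maps in $H^1(\Sigma;\mathbb R^3)$. Equivalently, these are the maps $v\in H^1(P;\mathbb R^3)$ with $v(L)\subset\mathbb Re_1$ and $v(M_\pm)\subset\Pi_\pm$. Call $v\in V$ *admissible* if it is bounded and $|v|=1$ on $S$. Explicit admissible maps are given in §4. Define
$$D(v)=\frac1{2\pi}\int_\Sigma|\nabla v|^2=\frac1\alpha\int_P|\nabla v|^2,\qquad E_m(a,b)=\inf_{v\text{ admissible}}D(v).$$
A conformal map $v$ has area $\pi D(v)$.

**Lemma 2.** *There is exactly one admissible minimizer $u=(w,z)$ with $u(P)\subset K$. It is smooth on $\Sigma$, satisfies $|u|<1$ off $\partial\Sigma$, and solves*
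$$\Delta u=0,\qquad \partial_\nu u=\lambda u\ \text{ on }\partial\Sigma, \tag{1}$$
*for a smooth function $\lambda>0$. Here $\nu$ is the outer normal.*

We will repeatedly use the following consequence of the strong maximum principle and Hopf's lemma.

> **(P)** A real solution of (1) that vanishes at a point of $\Sigma$, and is nonnegative near that point, is identically zero.

*Proof. Existence.* Compose a minimizing sequence on $P$ with $F$ and with the nearest-point projection onto $\mathbb B^3$. By compactness of the trace, a weak limit is a $K$-valued minimizer.

Let $u$ be any such minimizer. Call $\varphi$ *tangent* if it is bounded and $\varphi\cdot u=0$ on $\partial\Sigma$. For tangent $\varphi\in V$ the maps
$$u_t=\frac{u+t\varphi}{\sqrt{1+t^2|\varphi|^2}}$$
are admissible, and $(u_t-u)/t\to\varphi$ in $H^1$. Hence $\int\nabla u\cdot\nabla\varphi=0$. Averaging over $G$ extends this to all tangent $\varphi\in H^1(\Sigma;\mathbb R^3)$.

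So $u$ is harmonic and $|u|\le1$, and Theorem R gives smoothness and (1). Equivariance gives $u(O)=0$. The strong maximum principle and Hopf's lemma for $|u|^2$ then give $|u|<1$ inside and $\lambda>0$.

*A nonnegative form.* On $V$ consider
$$Q(v)=\int_\Sigma|\nabla v|^2-\int_{\partial\Sigma}\lambda|v|^2 .$$
By (1), $u$ lies in the kernel of $Q$. For admissible $v$ we have $Q(v)=2\pi(D(v)-D(u))\ge0$. Therefore, for tangent $\varphi\in V$,
$$Q(\varphi)=\lim_{t\to0}t^{-2}Q(u_t-u)=\lim_{t\to0}t^{-2}Q(u_t)\ge0 .$$

We claim that $Q\ge0$ on all of $V$. Let $v$ minimize $\int_\Sigma|\nabla v|^2/\int_{\partial\Sigma}\lambda|v|^2$ in $V$, and let $\mu$ be the minimum. After folding we may assume $v(P)\subset K$. The map $v$ is smooth and harmonic, with $\partial_\nu v=\mu\lambda v$.

Suppose $\mu<1$. Green's formula gives $\int_{\partial\Sigma}\lambda\,u\cdot v=0$. Any two vectors of $K$ have nonnegative inner product, so $v$ is tangent. Thus $Q(v)\ge0$, which contradicts $\mu<1$. This proves the claim.

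*Uniqueness.* Let $\tilde u=(\tilde w,\tilde z)$ be another $K$-valued minimizer. Then $Q(\tilde u)=0$, so $Q(u-\tilde u)=0$. Both $V$ and $Q$ split into horizontal and vertical parts, so $Q(w-\tilde w,0)=0$. The element $v\in V$ given on $P$ by $F(w-\tilde w,0)$ then also has $Q(v)=0$. Hence $v$ solves (1).

The first coordinate of $v$ is nonnegative on $P\cup\sigma P$, which is a neighbourhood of the vertex $s$. It vanishes at $s$, because $u(s)=\tilde u(s)=e_1$. By (P) it vanishes identically. As $v(P)\subset W\times\{0\}$, this gives $w=\tilde w$. Finally $z=\sqrt{1-|w|^2}=\tilde z$ on $S$, so $z=\tilde z$ by harmonicity. ∎

**Lemma 3.** *As a function of $q=(\log a,\log b)$, the least energy $E_m$ is $C^1$, and*
$$E_m(q+x)\le E_m(q)+\nabla E_m(q)\cdot x+E_m(q)\,|x|^2\qquad\text{for }|x|\le1. \tag{2}$$

*Proof.* Define $\Psi_x:P_q\to P_{q+x}$ as follows. On $\{\eta\ge1\}$ multiply $\eta-1$ by $e^{x_1}$. On $\{|\zeta-1|\le1\}$ multiply $\log|\zeta-1|$ by $e^{x_2}$, keeping $\arg(\zeta-1)$ fixed. Elsewhere use the identity.

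This homeomorphism respects the five sides and is locally bi-Lipschitz off the corner $1$. By conformal invariance of $D$,
$$D(v\circ\Psi_x^{-1})=D(v)+\sum_{j=1}^2\Big[(e^{-x_j}-1)D_j'(v)+(e^{x_j}-1)D_j''(v)\Big]. \tag{3}$$
Here $D_j'$ and $D_j''$ are the parts of $D$ in the $j$-th region that come from the derivatives along and across the stretching direction. In particular $\Psi_x$ identifies the two admissible classes.

Let $u_q$ be the minimizer of Lemma 2, and put $p_j(q)=D_j''(u_q)-D_j'(u_q)$. Take $v=u_q$ in (3) and use $e^t\le1+t+t^2$ for $|t|\le1$. This gives (2) with $p(q)$ in place of $\nabla E_m(q)$.

By (3), the maps $v_x=u_{q+x}\circ\Psi_x$ satisfy $D(v_x)\to E_m(q)$ as $x\to0$. By uniqueness they converge weakly to $u_q$. They converge strongly because the energies converge. Taking $v=v_x$ in (3) now gives
$$E_m(q+x)\ge E_m(q)+p(q)\cdot x-o(|x|).$$
So $\nabla E_m=p$. Finally, $p_j(q+x)=e^{x_j}D_j''(v_x)-e^{-x_j}D_j'(v_x)\to p_j(q)$. ∎

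## 3. Critical points give embedded minimal surfaces

In this section $(a,b)$ is a critical point of $E_m$, and $u=(w,z)$ is the minimizer of Lemma 2.

**Lemma 4.** *The map $u$ is weakly conformal.*

*Proof.* We must show that $H=u_\zeta\cdot u_\zeta\in L^1(P)$ vanishes, where $u$ is viewed in $\mathbb R^3$ and the product is complex bilinear.

Let $X$ be either a smooth vector field tangent to the four edges of the rectangle, or the vertical stretch $X=i\eta$. Its flow $\Phi_t$ carries $P$ to pentagons of our family whose parameters depend smoothly on $t$. By criticality, $D(u\circ\Phi_t^{-1})\ge D(u)-o(|t|)$. So the derivative at $t=0$ vanishes, which reads
$$\operatorname{Re}\int_PH\,\partial_{\bar\zeta}X=0. \tag{4}$$

Extend $H$ to a doubly periodic function on $\mathbb C$, by requiring that reflection in each edge conjugates its values. Averaging any smooth doubly periodic field over these reflections makes it tangent to the edges. The averaging does not change the real part of $\int H\,\partial_{\bar\zeta}X$ over a period rectangle. So (4) shows that $H$ is weakly holomorphic on a torus.

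By Weyl's lemma $H$ is constant, and by the reflection rule it is real. Taking $X=i\eta$ in (4) gives $H=0$. ∎

**Proposition 5.** *The map $u$ is an embedding. Its image is a properly embedded free boundary minimal surface of area $\pi E_m(a,b)$, with symmetry group exactly $G$.*

*Proof.* **Step 1: signs.** Expand the harmonic function $w$ at $O$ in powers of $\omega$ and $\bar\omega$. By rotational equivariance, $\omega^j$ can occur only for $j\equiv1$, and $\bar\omega^j$ only for $j\equiv-1 \pmod m$. As $m\ge3$, the lowest-order term is a single monomial. Like $w$, it maps the sector $|\arg\omega|\le\alpha$ into $W$. So it has degree one, and
$$w=c\,\omega+O(|\omega|^2),\qquad c>0. \tag{5}$$

Let $N_\pm=\pm ie^{\pm i\alpha}$ be the outer normals of $W$, and put $d_\pm=-w\cdot N_\pm$. Since $4\alpha\le\pi$, we have $d_\pm\ge0$ on $P\cup\sigma P\cup\tau_\mp P$. By (P),
$$d_\pm>0\quad\text{on }P\setminus(M_\pm\cup\{O\}). \tag{6}$$
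In particular $w$ vanishes only at $O$.

If $z\equiv0$, conformality would make $w$ a proper holomorphic map from $\Sigma$ to the disc with a single simple zero. Then $\Sigma$ would be a disc, which it is not. So $z\not\equiv0$. Since $z\ge0$ on $P\cup\tau_+P\cup\tau_-P$, (P) gives
$$z>0\quad\text{on }P\setminus L. \tag{7}$$

**Step 2: a conjugate map.** Since $u$ is harmonic, the form $z\,{*dw}-w\,{*dz}$ is closed. On $P$ it equals $dT$ for a continuous map $T:P\to\mathbb C$. The counterclockwise derivative of $T$ along $\partial P$ is $z\,\partial_\nu w-w\,\partial_\nu z$. Away from the vertices it behaves as follows.

- On $S$ it vanishes, by (1).
- On $L$ it is a positive real number, since $z=0$, $w>0$, and $\partial_\nu z<0$ by Hopf's lemma.
- On $M_\pm$ it is a positive multiple of $N_\pm$. Indeed, symmetry gives $\partial_\nu z=0$ and $\partial_\nu w\parallel N_\pm$, and Hopf's lemma gives $\partial_\nu d_\pm<0$.

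Thus $T|_{\partial P}$ runs once, monotonically, around a triangle.

For a unit vector $e\in\mathbb C$ put $T_e=T\cdot e$ and $Y_e=(w\cdot e)/z$. On $P\setminus L$,
$$dT_e=z^2\,{*dY_e},\qquad\text{hence}\qquad \operatorname{div}(z^{-2}\nabla T_e)=0. \tag{8}$$

*Claim: in the interior $P^\circ$, the function $T_e$ has no critical point, and each nonempty level set is a single open arc.*

This is Radó's argument. Fix a level $c$. Because a triangle is convex, the sets $\{T_e>c\}$ and $\{T_e<c\}$ meet $\partial P$ in connected sets. By the maximum principle, each of their components meets $\partial P$. So both sets are connected, and so are their intersections with $P^\circ$.

At a critical point of level $c$, the lowest Taylor term of the analytic function $T_e-c$ would be a harmonic polynomial of degree at least two. There would then be four sectors of alternating sign. A path in $\{T_e>c\}$ joining the positive sectors would separate the negative ones, which is impossible.

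So $P^\circ\cap\{T_e=c\}$ is a properly embedded curve, and by the maximum principle it contains no loop. Each of its components separates $P^\circ$, while its complement has only two components. The claim follows.

**Step 3: $u$ is an immersion.** By conformality it suffices to show $du\ne0$ on $P$. This holds at $O$ by (5), and on $S$ because $\lambda>0$. On the rest of $L$ and $M_\pm$ it holds by the Hopf inequalities of Step 2. In $P^\circ$ it holds because $dT\neq0$.

**Step 4: $u$ is injective on $P$.** Split $P$ into the four sets
$$P^\circ,\qquad L,\qquad M_+\setminus(L\cup S),\qquad (S_0\cup M_-\cup S_1)\setminus L .$$
Their images are disjoint, by (6), (7) and the fact that $|u|=1$ exactly on $S$. We check injectivity on each.

Given $p\ne p'$ in $P^\circ$, choose $e$ with $T_e(p)=T_e(p')$. By the claim, $p$ and $p'$ lie on one regular level arc of $T_e$. By (8), $Y_e$ is strictly monotone along that arc. Hence $u(p)\ne u(p')$.

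On $L$, the map $u$ is an immersion of an interval into a line, so it is injective.

For $e=e^{-i\alpha}$, the function $T_e$ is constant on the arc $S_0\cup M_-\cup S_1$, which $T$ maps to one side of the triangle. This constant is an extremum of $T_e$ on $\partial P$, and hence on $P$. By Hopf's lemma, $\partial_\nu T_e$ has one strict sign on the arc, away from the vertices. By (8), $Y_e$ is strictly monotone along it. The same argument with $e=e^{i\alpha}$ applies to $M_+$.

**Step 5: $u$ is injective on $\Sigma$.** Suppose $\gamma u(p)=u(p')$ with $p,p'\in P$ and $\gamma\in G$. We must show $\gamma p=p'$.

If $p\notin L$, then (7) gives $\gamma\in\langle\tau_+,\tau_-\rangle$. Since $W$ is a chamber of this group, $u(p)=u(p')$, and so $p=p'$. Moreover either $\gamma=1$, or $\gamma=\tau_\pm$ and $d_\pm(p)=0$. In the second case $p\in M_\pm$ by (6).

If $p\in L$, then $p'\in L$ by (7). The points $u(p),u(p')\in[0,1]e_1$ have equal norms, so $p=p'$. Moreover either $p=O$ or $\gamma\in\{1,\sigma\}$.

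In all cases $\gamma p=p'$. Thus $u$ is a conformal harmonic embedding. By Lemma 2 its image is a properly embedded free boundary minimal surface, and its area is $\pi D(u)$.

**Step 6: the symmetry group.** Near $O$, the function $z$ vanishes on the rays $\arg\omega=0$ and $\arg\omega=\pi/m$, and is positive between them. So its lowest-order term is a positive multiple of $\operatorname{Im}\omega^m$. By (5), near the origin the surface is a graph
$$z=c'\operatorname{Im}(w^m)+O(|w|^{m+1}),\qquad c'>0.$$
A symmetry in $O(3)$ preserves the tangent plane at the origin. It therefore has the form $(w,z)\mapsto(Aw,\pm z)$, with $A\in O(2)$ and $\operatorname{Im}((Aw)^m)=\pm\operatorname{Im}(w^m)$. There are exactly $4m$ such maps, so the symmetry group is $G$. ∎

## 4. The limit of the least energy

For large $m$ the pentagon behaves like three thin arms attached to a point. They correspond to a disc, a flat annulus and a catenoidal annulus. We first write down the resulting one-dimensional problem.

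The least value of $\int_0^\ell(r'^2+r^2)\,dt$ with $r(0)=r_0$ and $r(\ell)=r_1$ is
$$I_\ell(r_0,r_1)=\frac{(r_0^2+r_1^2)\cosh\ell-2r_0r_1}{\sinh\ell}.$$
On a half-line with $r(0)=r_0$, the least value is $r_0^2$. Put
$$J_a(\rho,R)=I_a(\rho,R)+\frac{1-R^2}a,\qquad E_\infty(a,b)=\min_{\rho,R\in[0,1]}\big[\rho^2+I_b(\rho,1)+2J_a(\rho,R)\big].$$
With $\beta=e^{-b}$, completing the square gives $E_\infty=1+2f$, where
$$f(a,b)=\min_{\rho,R\in[0,1]}\Big[\frac{(\rho-\beta)^2}{1-\beta^2}+J_a(\rho,R)\Big]. \tag{9}$$
The first term vanishes for $\rho=\beta$, and it forces $\rho\to1$ as $b\to0$. So $f$ extends continuously to $b=0$, with $f(a,0)=\min_{R\in[0,1]}J_a(1,R)$.

**Lemma 6.** *There is an absolute constant $C$ such that:*

*(i) $E_m(a,b)\le E_\infty(a,b')+C/m$, where $b'=\max\{0,\,b-m^{-1}\log2\}$;*

*(ii) for each $m$, $\ \limsup_{b\to0}\,\sup_aE_m(a,b)\le1+C/m$;*

*(iii) $E_m\to E_\infty$ locally uniformly on $(0,\infty)^2$.*

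*Proof.* **The arms.** When $s\ge\frac12$, the pentagon contains three arms with the following conformal coordinates $(t,\theta)$.

| Arm | $t$ | $\theta$ |
|---|---|---|
| $A_1=\{\lvert\zeta\rvert\le\frac13\}$ | $-\frac1m\log(3\lvert\zeta\rvert)\in[0,\infty)$ | $\frac1m\arg\zeta\in[0,\alpha]$ |
| $A_2=\{1-s\le\lvert1-\zeta\rvert\le\frac12\}$ | $-\frac1m\log(2\lvert1-\zeta\rvert)\in[0,b']$ | $\frac1m\arg(1-\zeta)\in[-\alpha,0]$ |
| $A_3=\{\eta\ge1\}$ | $2\alpha(\eta-1)\in[0,a]$ | $\alpha(1-2\xi)\in[-\alpha,\alpha]$ |

In each arm, $\theta=0$ on $L$ and $\theta=\pm\alpha$ on $M_\pm$. The rest of $P$ consists of the *tip* $\{|1-\zeta|\le1-s\}$ and a fixed *core*.

**Upper bound for $s\ge\frac12$.** Extend $\theta$ continuously to $P\setminus\{O\}$, keeping its values on $L$ and $M_\pm$. Do this so that $m\theta$ is a fixed Lipschitz function on the core, and a rescaled copy of a fixed Lipschitz function on the tip.

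Let $(\rho,R)$ be optimal for $E_\infty(a,b')$. Define an admissible map $v=(re^{i\theta},z)$ as follows. Put $r=\rho$ on the core and $r=1$ on the tip. On each arm let $r(t)$ be the optimal profile, with $r=R$ at the top of $A_3$. Put $z=\sqrt{1-R^2}\,t/a$ on $A_3$, and $z=0$ elsewhere.

The arms contribute exactly $E_\infty(a,b')$ to $D(v)$. The core and tip contribute $\alpha^{-1}O(m^{-2})=O(1/m)$. This proves (i) when $s\ge\frac12$.

**Upper bound for $s<\frac12$.** Given $\psi\in[0,\frac\pi2]$ and $R\in[0,1]$, define an admissible map $v$ in five pieces.

- On $|\zeta|\le s$, let $v=((\zeta/s)^{1/m},0)$. This contributes $1$ to $D(v)$.
- On $s\le|\zeta|\le\frac32s$, let $v=(e^{i\theta},0)$, where $\theta$ passes from $\frac1m\arg\zeta$ to $\alpha$, affinely in $|\zeta|$. This contributes $O(1/m)$.
- On $\frac32s\le|\zeta|\le\frac34$, let $v=(e^{i\alpha}\cos\vartheta,\sin\vartheta)$, where $\vartheta$ passes from $0$ to $\psi$, affinely in $\log|\zeta|$. This contributes $m\psi^2/\log\frac1{2s}$.
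- On the rest of the unit square, let $v=(e^{i\theta}\cos\psi,\sin\psi)$. Here $m\theta$ is a fixed Lipschitz function, chosen so that $\theta=\pm\alpha$ on $M_\pm$ and $\theta$ matches the two adjacent pieces. This contributes $O(1/m)$.
- On $A_3$, let $v=(r(t)e^{i\theta},z(t))$, with $r$ optimal and $z$ affine, running from $(\cos\psi,\sin\psi)$ to $(R,\sqrt{1-R^2})$.

Summing,
$$E_m(a,b)\le1+\frac{m\psi^2}{\log\frac1{2s}}+2I_a(\cos\psi,R)+\frac2a\big(\sqrt{1-R^2}-\sin\psi\big)^2+\frac Cm. \tag{10}$$
Taking $\psi=0$ completes (i). Taking $\psi=\frac\pi2$ and $R=0$ gives (ii), since $s\to0$ as $b\to0$.

**Lower bound.** Let $(a_m,b_m)\to(a,b)\in(0,\infty)^2$, and let $u_m=(w,z)$ be the minimizers. In view of (i), it remains to show $\liminf D(u_m)\ge E_\infty(a,b)$. We may pass to subsequences.

By (i), $\int_P|\nabla u_m|^2=\alpha D(u_m)=O(1/m)$. Apply the Poincaré inequality on three regions: the unit square, the quarter disc $\{|1-\zeta|\le2(1-s)\}$ rescaled to unit size, and the top square $\{\eta\ge h-1\}$. Along a subsequence, $u_m$ converges in $H^1$ on each region to a constant, and its traces converge too.

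The first region meets $L$, the second meets both $L$ and $S_0$, and the third meets $S_1$, each in at least a fixed segment. Also $u_m(P)\subset K\cap\mathbb B^3$ and $\alpha\to0$. So the three constants are
$$(\rho,0),\qquad(1,0),\qquad(R,\sqrt{1-R^2}),\qquad\text{for some }\rho,R\in[0,1]. \tag{11}$$

On each arm let $\langle\cdot\rangle$ denote the mean in $\theta$, and put
$$r(t)=\langle\operatorname{Re}(e^{-i\theta}w)\rangle,\qquad y(t)=\langle z\rangle,\qquad \bar u=(re^{i\theta},y).$$
The boundary conditions say that $\operatorname{Im}(e^{-i\theta}w)$ vanishes at both ends of the $\theta$-interval. Integrating its $\theta$-derivative gives $\langle\operatorname{Im}(e^{-i\theta}w_\theta)\rangle=r$. Hence, in the coordinates $(t,\theta)$,
$$\langle|\nabla u_m|^2\rangle=r'^2+r^2+y'^2+\langle|\nabla(u_m-\bar u)|^2\rangle. \tag{12}$$
The values of $(r,y)$ at the ends of the arms converge to the constants (11). The arms have widths $\alpha,\alpha,2\alpha$. Integrating (12) therefore gives
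$$\liminf D(u_m)\ge\rho^2+I_b(\rho,1)+2J_a(\rho,R)\ge E_\infty(a,b).\qquad∎$$

## 5. Two critical points

Completing the square in $R$ gives
$$J_a(\rho,R)=\frac1a+k\rho^2+\frac n{\sinh a}\Big(R-\frac\rho n\Big)^2, \tag{13}$$
where
$$n(a)=\cosh a-\frac{\sinh a}a>0,\qquad k(a)=\frac{a\tanh a-1}{a-\tanh a},\qquad k'=\frac1{n^2}.$$

### The saddle

Let $a_*>1$ solve $a\tanh a=1$. Then $k(a_*)=0$ and $n(a_*)=1/\cosh a_*$. Define $b_*>0$ by $e^{-b_*}=\beta_*=n(a_*)/a_*$.

At $(a_*,b_*)$, the bracket in (9) is a strictly convex quadratic in $(\rho,R)$. Its minimum is at $(\beta_*,1/a_*)\in(0,1)^2$. So for nearby $(a,b)$ the constraints are inactive, and
$$f=\frac1a+\frac{k\beta^2}{1+k(1-\beta^2)}.$$
At $(a_*,\beta_*)$ we find
$$f_a=-\frac1{a^2}+\frac{\beta^2}{n^2}=0,\qquad f_\beta=f_{\beta\beta}=0,\qquad f_{a\beta}=\frac{2\beta}{n^2}\ne0 .$$
Thus $E_\infty$ has a nondegenerate saddle at $(a_*,b_*)$, with value $1+2/a_*<3$.

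Work in the coordinates $q$ of Lemma 3. By Lemma 6(iii), $|E_m-E_\infty|<\varepsilon_m$ near the saddle, with $\varepsilon_m\to0$. By (2) and Taylor's formula for $E_\infty$, for small $x$,
$$(\nabla E_\infty-\nabla E_m)\cdot x\le C|x|^2+2\varepsilon_m .$$
Choosing $|x|=\sqrt{\varepsilon_m}$ shows that $\nabla E_m\to\nabla E_\infty$ uniformly near the saddle.

On any small circle around the saddle, the continuous field $\nabla E_m$ therefore has winding number $-1$ once $m$ is large. So it has a zero inside. Hence **for large $m$, $E_m$ has a critical point with value less than $3$.** These critical points can be chosen to converge to $(a_*,b_*)$.

### The maximum

We use the elementary bounds $\coth1<\frac43$, $\coth4<\frac{13}{12}$ and $\tanh2>\frac{19}{20}$. All three follow from $e^2>7$. They give
$$f(1,0)\le J_1(1,1)\le1,\qquad f(4,0)\le J_4(1,0)=\coth4+\tfrac14<\tfrac43,$$
and, by (13),
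$$f(2,0)\ge\tfrac12+k(2)>\tfrac12+\tfrac67>\tfrac43 .$$
In particular $E^*:=\max_{1\le a\le4}E_\infty(a,0)>\frac{11}3$.

In (9), take $\rho=\beta$ and let $R$ be optimal for $f(a,0)$. The function $J_a$ is convex in $\rho$, and $J_a(0,R)\le\coth a$. Hence
$$f(a,b)\le\beta f(a,0)+(1-\beta)\coth1\qquad\text{for }a\ge1. \tag{14}$$

By (14) we can fix $b_1$ so large that $E_\infty\le\frac{11}3$ on the three sides $a=1$, $a=4$ and $b=b_1$ of the box
$$\Omega=[1,4]\times(0,b_1].$$
Also by (14), $E_\infty\le E^*$ on $\overline\Omega$, with equality only where $b=0$.

By Lemma 6(i) and (iii), $\sup_\Omega E_m\to E^*$. By Lemma 6(i), $E_m\le\frac{11}3+o(1)$ on the three sides. By Lemma 6(ii), for each large $m$ we have $E_m<2$ near the missing side $b=0$. So for large $m$ the supremum is attained at an interior point of $\Omega$. Hence **for large $m$, $E_m$ has a critical point with value greater than $\frac{11}3$.**

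### Proof of Theorem 1

For $m=g+1$ large, apply Proposition 5 to the two critical points. We obtain two properly embedded free boundary minimal surfaces with genus $g$, three boundary components and symmetry group exactly $G$. One has area less than $3\pi$, and the other has area greater than $11\pi/3$. So they are not isometric. ∎

## 6. Complement: the limit surfaces

Let $\mathbb B^2$ be the equatorial disc. Let $\mathbb K_0$ be the catenoidal annulus in the upper half-ball that has the equator as one boundary circle and meets the sphere orthogonally along the other.

**Proposition 7.** *As $g\to\infty$, the saddle surfaces converge as varifolds to the union of $\mathbb B^2$ and the critical catenoid. The surfaces given by the maxima converge to $\mathbb K_0\cup\mathbb B^2\cup-\mathbb K_0$. Both limits have multiplicity one.*

*Proof.* **Locating the maxima.** Let $(a_m,b_m)$ be the maximum points. By Lemma 6(i) and (14), every limit point has the form $(a,0)$, with $E_\infty(a,0)=E^*$ and $1<a<4$.

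At such a point $2\tanh(a/2)=J_a(1,1)>\frac43$. So $a>\log5$, and hence $n(a)>1$. By (13), the optimal $R$ is $1/n<1$, and $f(a,0)=1/a+k(a)$ nearby. Maximality then gives $n(a)=a$. Since $n(a)/a$ is increasing, this determines a unique value $a_0$. Thus $(a_m,b_m)\to(a_0,0)$.

For $R=1/a_0<1$, the right side of (10) has negative $\psi$-derivative at $\psi=0$. Suppose $\log(1/s_m)\ge\varepsilon m$ along a subsequence. Then (10) with a small fixed $\psi$ would give $\limsup E_m(a_m,b_m)<E^*$ along it, which is false. So $\log(1/s_m)=o(m)$. Also $\log\frac1{1-s_m}=mb_m=o(m)$.

Let $c\in\{0,1\}$ be the corner nearest to $s_m$, and put $\delta=|s_m-c|$. As in §4, $u_m\to e_1$ on the rescaled quarter disc $|\zeta-c|\le2\delta$. By Cauchy–Schwarz, the means of $u_m$ over $|\zeta-c|=\delta$ and $|\zeta-c|=\frac12$ differ by
$$O\Big(\sqrt{m^{-1}\log(1/\delta)}\Big)=o(1).$$
Hence $u_m\to e_1$ on the unit square too. So the lower bound argument of §4 applies with $\rho=1$, if we omit $A_2$ and, when $c=0$, take $A_1=\{|\zeta|\le s_m\}$.

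**Passing to the limit.** For both sequences, the lower bound of §4 is asymptotically an equality. Therefore the energy outside the arms tends to zero, and so does the integral of the last term in (12). The profiles $(r,y)$ converge, in energy and locally uniformly, to the optimal ones.

The $G$-orbits of the arms are cylinders. On them, $u_m$ thus converges to the corresponding rotationally symmetric maps, in Dirichlet norm and locally in $L^2$. This implies convergence of the associated varifolds. The remaining area tends to zero.

The limit maps on the orbits of $A_1$ and $A_2$ together cover $\mathbb B^2$ once. In both cases $(\rho,R)=(n(a)/a,\,1/a)$, so on $A_3$ the limit profile is
$$r=\frac{\cosh(a-t)}a-\frac{\sinh(a-t)}{a^2},\qquad y=\frac ta\sqrt{1-a^{-2}} .$$
It satisfies $r'^2+y'^2=r^2$, so it generates a catenoid. At $t=a$ we have $(r',y')=(r,y)/a$, so this catenoid meets the sphere orthogonally. For $a=a_*$ we have $r'(0)=0$, which gives the upper half of the critical catenoid. For $a=a_0$ we have $r(0)=1$, which gives $\mathbb K_0$. ∎

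By the regularity theorems of Allard [1] and Grüter–Jost [6], varifold convergence of free boundary minimal surfaces to a smooth limit of multiplicity one is smooth convergence. So both sequences converge smoothly away from the circle where the sheets of the limit meet.

The limiting areas are $\pi(1+2/a_*)\approx2.667\pi$ and $\pi E^*\approx3.792\pi$, in agreement with [2, Remark 5.2]. We do not claim that our surfaces coincide with those of [2] and [7].
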